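\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{defi}[lem]{Definition}
\newtheorem{prop}[lem]{Proposition}

\newcommand\GF{\mathrm{GF}}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\GU{\mathrm{GU}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\PGU{\mathrm{PGU}}
\newcommand\PSU{\mathrm{PSU}}
\newcommand\PGammaU{\mathrm{P}\Gamma\mathrm{U}}
\newcommand\GammaL{\Gamma\mathrm{L}}
\newcommand\AGammaL{\mathrm{A}\Gamma\mathrm{L}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\Alt{\mathrm{Alt}}
\newcommand\soc{\mathrm{soc}}
\newcommand\diag{\mathrm{diag}}
\newcommand\mz{\mathbb{Z}}
\newcommand\DD{\mathcal{D}}
\newcommand\GG{\mathcal{G}}
\newcommand\HH{\mathcal{H}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

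\begin{document}

\title{On primitive $2$-closed groups that are not automorphism groups of digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We complete the classification of the primitive $2$-closed groups of rank at most four that are not automorphism groups of digraphs, by settling the case of subgroups of $\AGammaL_1(q)$. The full list consists of three infinite families and ten further groups. We also construct infinitely many primitive examples of every rank $r\ge4$, which answers a question of Bamberg, Giudici and Smith, and we show that examples of unbounded rank occur in seven of the eight O'Nan--Scott types.
\end{abstract}

\section{Introduction}

Let $\Omega$ be a finite set and let $G\le\Sym(\Omega)$ be transitive. The orbits of $G$ on $\Omega\times\Omega$ are its \emph{orbitals}, and their number is its \emph{rank}. The permutations that fix every orbital setwise form the \emph{$2$-closure} $G^{(2)}$, and $G$ is \emph{$2$-closed} when $G^{(2)}=G$. Call $G$ a \emph{digraph group} if $G=\Aut(\Gamma)$ for some graph or digraph $\Gamma$ with vertex set $\Omega$. Every digraph group is $2$-closed. This paper is concerned with the primitive groups for which the converse fails.

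Regular groups are $2$-closed, and Babai \cite{Babai} showed that all but five of them are digraph groups. The smallest exception is the Klein group $V_4$. M.-Y.~Xu \cite{Xu} asked for non-regular exceptions, in connection with his study of $2$-closed groups without regular subgroups. None has rank less than four. Giudici, Morgan and Zhou \cite{GMZ} found three infinite families of primitive exceptions of rank four. They also classified all primitive exceptions of that rank, apart from the subgroups of $\AGammaL_1(q)$. This leaves the following problem.

\medskip
\noindent{\bf Problem A}\ Determine the primitive $2$-closed subgroups of $\AGammaL_1(q)$ of rank four that are not digraph groups.
\medskip

Bamberg, Giudici and Smith \cite{BGS} generalised one of the constructions of \cite{GMZ} and obtained primitive examples of ranks five and seven. They showed that over prime fields their construction yields no others, and they left open the next question.

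\medskip
\noindent{\bf Problem B}\ Are there non-regular $2$-closed groups of arbitrarily large rank that are not digraph groups?
\medskip

We solve both problems. The same family of groups appears in the two solutions.

\begin{defi}\label{def:D}
Let $q=p^d$, where $p\equiv2\pmod3$ is prime and $d$ is even. Let $m\ge1$ with $(m,q)\ne(1,4)$, and let $V$ be the set of $m\times m$ matrices over $\GF(q)$. Then $\DD(m,q)$ is the group of all permutations
\begin{equation}\label{eq:maps}
X\mapsto AX^{\sigma}B+C\qquad\text{and}\qquad X\mapsto A(X^{\sigma})^{\top}B+C
\end{equation}
of $V$ such that $A,B,C\in V$, the determinant of $AB$ is a nonzero cube, and $\sigma$ is a power of the field automorphism $x\mapsto x^{p^2}$, applied entrywise.
\end{defi}

Our first result removes the hypothesis $G\not\le\AGammaL_1(q)$ from \cite[Theorem~1.1]{GMZ}.

\begin{theorem}\label{thm:four}
A primitive $2$-closed permutation group of rank at most $4$ fails to be a digraph group if and only if it is permutationally isomorphic to one of the following:
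\begin{enumerate}[{\rm(1)}]
\item the affine group $\GG(m)=3^{2m}\rtimes(D_8\circ\GL_m(3))$ on $\GF(3)^2\otimes\GF(3)^m$ of {\rm\cite[Lemma~3.2]{GMZ}}, with $m\ge2$;
\item the affine group $\HH(m)=2^{4m}\rtimes((C_3\wr C_2)\circ\GL_m(4)).2$ on $\GF(4)^2\otimes\GF(4)^m$ of {\rm\cite[Lemma~3.3]{GMZ}}, with $m\ge2$;
\item $\DD(1,q)$, where $q>4$ is an even power of a prime $p\equiv2\pmod3$;
\item one of the ten groups in Table~{\rm\ref{tab}}.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\caption{The groups $\mathrm{PrimitiveGroup}(n,k)$ of \textsc{Magma} in Theorem~\ref{thm:four}(4).}\label{tab}
\medskip
\begin{tabular}{|l|l||l|l|}
\hline
$(n,k)$ & nontrivial subdegrees & $(n,k)$ & nontrivial subdegrees\\
\hline
$(25,11)$ & $8,8,8$ & $(121,23)$ & $40,40,40$\\
$(49,16)$ & $12,12,24$ & $(169,41)$ & $24,72,72$\\
$(64,27)$ & $18,18,27$ & $(625,547)$ & $144,240,240$\\
$(81,48)$ & $20,20,40$ & $(2401,663)$ & $480,960,960$\\
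$(81,87)$ & $16,32,32$ & $(2401,991)$ & $240,240,1920$\\
\hline
\end{tabular}
\end{table}

The second result answers Problem~B with primitive groups, and in every possible rank.

\begin{theorem}\label{thm:ranks}
The group $\DD(m,q)$ is primitive and $2$-closed of rank $m+3$, and it is not a digraph group. Thus for every $r\ge4$ there are infinitely many primitive $2$-closed groups of rank $r$ that are not digraph groups.
\end{theorem}

The examples in \cite{BGS,GMZ} are all affine, and so they all contain regular subgroups. Neither property holds in general.

\begin{theorem}\label{thm:types}
The following groups are primitive and $2$-closed, and are not digraph groups.
\begin{enumerate}[{\rm(1)}]
\item $\PSU_3(q)$ acting on non-isotropic points, where $2<q\equiv2\pmod3$. This group has rank $q+3$ and has no regular subgroup.
\item $T\times T$ and $T\wr S_2$ in their diagonal actions on $T=\PSL_3(q)$, where $4<q\equiv1\pmod3$.
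\end{enumerate}
Moreover, each of the O'Nan--Scott types {\rm HA, HS, HC, AS, SD, CD} and {\rm PA} contains $2$-closed groups of arbitrarily large rank that are not digraph groups.
\end{theorem}

We do not know whether there is an example of the eighth type, the twisted wreath type.

The proofs of Theorems~\ref{thm:ranks} and~\ref{thm:types} involve no computer calculations. The new part of Theorem~\ref{thm:four} is the treatment of $\AGammaL_1(q)$ for $q\ge4096$, which is also done by hand. For the remaining groups we rely on \cite{GMZ}, including the \textsc{Magma} enumeration in degrees below $4096$ reported there.

\section{Preliminaries}

\subsection{Notation and definitions}

Groups are finite and act on the right. In characteristic $p$ we write $\phi$ for the map $x\mapsto x^p$, and also for the maps it induces on vectors and matrices. For $F=\GF(q)$ we regard $F^*$ as the group of scalars in $\GammaL_1(q)=F^*\rtimes\langle\phi\rangle$. We use freely that $H\le M$ implies $H^{(2)}\le M^{(2)}$. The \emph{Hamming graph} on $\Delta^k$ joins tuples that differ in exactly one position. Its automorphism group is $\Sym(\Delta)\wr S_k$ in product action \cite[Theorem~9.2.1]{BCN}.

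\subsection{Triadic pairs}

All of our constructions have the following feature.

\begin{defi}
Let $H\le M\le\Sym(\Omega)$ with $H$ transitive. The pair $(H,M)$ is \emph{triadic} if $H$ has three orbitals $E_0,E_1,E_2$ such that $M$ permutes them as $S_3$ and fixes every other orbital of $H$. It is \emph{closed} if, in addition, $M$ is $2$-closed and $|M:H|=6$.
\end{defi}

\begin{lem}\label{lem:triad}
If $(H,M)$ is triadic, then $H^{(2)}$ is not a digraph group. If the pair is closed, then $H\trianglelefteq M$ and $H=H^{(2)}$.
\end{lem}

\begin{proof}
The arc set of a digraph $\Gamma$ admitting $H^{(2)}$ is a union of orbitals of $H$. Hence there are $i\ne j$ such that it contains both or neither of $E_i$ and $E_j$. An element of $M$ inducing the transposition $(E_i\ E_j)$ lies in $\Aut(\Gamma)\setminus H^{(2)}$.

If the pair is closed, then $H$ is the kernel of $M$ on $\{E_0,E_1,E_2\}$. As $H^{(2)}\le M^{(2)}=M$ and $H^{(2)}$ fixes each $E_i$, we obtain $H^{(2)}=H$.
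\end{proof}

When the $E_i$ are the only nontrivial orbitals, this pigeonhole argument is familiar. It accounts for $V_4<S_4$, and it underlies \cite[Lemma~3.6]{GMZ} and the use of totally symmetric coloured graphs by Grech and Kisielewicz \cite{GK}. Our task is to find primitive triadic pairs with many further orbitals. We shall recognise some of them as follows.

\begin{lem}\label{lem:recognise}
Let $\delta$ and $\tau$ be permutations normalising a transitive group $H$, with $\delta^3\in H$, $\tau^2=1$ and $\delta^\tau=\delta^{-1}$. Suppose that $\delta$ permutes three orbitals of $H$ cyclically, and that $\delta$ and $\tau$ fix all the others. Then $M=H\langle\delta,\tau\rangle$ satisfies $|M:H|=6$, and $(H,M)$ is triadic.
\end{lem}

\begin{proof}
On the three orbitals $\tau$ inverts a $3$-cycle, so it induces a transposition. Thus $M/H$, which has order at most $6$, induces $S_3$.
\end{proof}

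\subsection{Primitive groups}

We use the division of primitive groups into eight types given in \cite[Chapter~7]{PS}. Type HA consists of the affine groups and type AS of the almost simple groups. A primitive group with two minimal normal subgroups has type HS if they are simple, and type HC otherwise. In the remaining types there is a unique minimal normal subgroup $T^\ell$, with $T$ nonabelian simple and $\ell\ge2$. A point stabiliser in $T^\ell$ is then a full diagonal subgroup (SD), a product of at least two full diagonal subgroups of subproducts (CD), nontrivial but not subdirect (PA), or trivial (TW).

The following known results will determine the $2$-closures that we need.

\begin{prop}\label{prop:known}\
\begin{enumerate}[{\rm(1)}]
\item {\rm(Hua; see \cite[Theorem~9.5.1]{BCN}.)} Let $m\ge2$, and join two $m\times m$ matrices over $\GF(q)$ if their difference has rank $1$. Every automorphism of this graph has one of the forms \eqref{eq:maps}, with $A,B\in\GL_m(q)$ and $\sigma\in\langle\phi\rangle$.
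\item {\rm(McConnel \cite{McC}.)} Let $1<S<\GF(q)^*$. A permutation $g$ of $\GF(q)$ such that $(x^g-y^g)/(x-y)\in S$ for all $x\ne y$ lies in $\AGammaL_1(q)$.
\item {\rm(O'Nan \cite{ONan}.)} For $q>2$, the Hermitian unital on $q^3+1$ points has automorphism group $\PGammaU_3(q)$. It does not contain four blocks meeting pairwise in six distinct points.
\item {\rm(Praeger \cite[Proposition~8.1]{Praeger}.)} Let $T$ be a nonabelian simple group, and let $T\times T$ act on $T$ by left and right multiplication. A subgroup of $\Sym(T)$ containing $T\times T$ either normalises $T\times T$ or contains $\Alt(T)$.
\end{enumerate}
\end{prop}

\begin{lem}\label{lem:socle}
If $G\le L$ are primitive affine groups, then $\soc(G)=\soc(L)$.
\end{lem}

\begin{proof}
The socles $V$ of $G$ and $W$ of $L$ are regular abelian $p$-groups. As $V$ normalises $W$, we have $C_W(V)\ne1$. Now $V$ is self-centralising in the symmetric group, so $1\ne V\cap W\trianglelefteq G$. Since $V$ is minimal normal in $G$, it follows that $V\le W$, and so $V=W$.
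\end{proof}

\subsection{Rank $3$ groups of prime power degree}

We need Liebeck's classification in the following form.

\begin{prop}\label{prop:rank3}
Let $L$ be a rank $3$ group of degree $q=p^d\ge4096$ that contains a primitive affine group with socle $V$. Then its nontrivial subdegrees can be written as $\rho(q-1)$ and $(1-\rho)(q-1)$ so that one of the following holds:
\begin{enumerate}[{\rm(a)}]
\item $V\trianglelefteq L$, and the stabiliser of $0$ is conjugate in $\GL(V)$ to a subgroup of $\GammaL_1(q)$;
\item $d=2k$ and $\rho=(p^j+\varepsilon)/(p^k+\varepsilon)$, where either $\varepsilon=\pm1$ and $1\le j<k$, or $\varepsilon=1$ and $j=0$;
\item $(q,\rho)$ is $(2^{12},\frac5{13})$, $(3^8,\frac9{41})$, $(3^{12},\frac9{73})$ or $(5^6,\frac{15}{31})$;
\item $V\trianglelefteq L$, $d=2$, $p\in\{71,79,89\}$, and the image in $\PGL_2(p)$ of the stabiliser of $0$ has socle $A_5$.
\end{enumerate}
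\end{prop}

\begin{proof}
As $L$ is primitive of prime power degree, it has type HA, AS or PA. A transitive nonabelian simple group of prime power degree other than $27$ is $2$-transitive \cite{Gur}, which excludes AS. If $L\le\Sym(\Delta)\wr S_\ell$ in product action with $\ell\ge2$, then $L$ preserves Hamming distance. Hence $\ell=2$ and one subdegree is $2(\sqrt q-1)$, which is (b) with $j=0$.

Otherwise $\soc(L)=V$ by Lemma~\ref{lem:socle}, and $L$ appears in \cite[Theorem and Appendix~2]{Liebeck}; the subdegrees are also tabulated in \cite[Section~2.3]{GMZ}. Class (A1) gives (a). Each group in classes (A2)--(A11) has a subdegree $(p^j+\varepsilon)(p^k-\varepsilon)$, with $j,k,\varepsilon$ as in (b). The groups of degree at least $4096$ in classes (B) and (C) give (c) and (d).
\end{proof}

The next lemma is part of Muzychuk's description \cite{Muz} of the one-dimensional rank $3$ graphs, whose groups had been determined by Foulser and Kallaher \cite{FK}. We give a short proof of this part.

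\begin{lem}\label{lem:two}
Let $F=\GF(q)$ have characteristic $p$. Suppose that $H\le\GammaL_1(q)$ has exactly two orbits on $F^*$, of different lengths. Then the shorter orbit is a coset of a subgroup of odd prime index $v$ in $F^*$, and $p$ is a primitive root modulo $v$.
\end{lem}

\begin{proof}
The cyclic group $H/(H\cap F^*)$ acts on $F^*/(H\cap F^*)\cong\mz_n$. A generator induces an affine map $\eta$ with two cycles, of lengths $a<b$ say. The short cycle is the fixed point set of the affine map $\eta^a$, and so it is a coset of a subgroup. Thus the shorter orbit of $H$ is a coset of a subgroup $S$ of index $v\ge3$ in $F^*$.

After conjugating $H$ by a scalar we may assume that this orbit is $S$. Each element of $H$ then acts on $F^*/S\cong\mz_v$ as multiplication by a power of $p$. Since $H$ is transitive on $\mz_v\setminus\{0\}$, every nonzero residue is a power of $p$, and in particular a unit. The result follows.
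\end{proof}

\section{Examples}

\subsection{Determinants}

\begin{lem}\label{lem:det}
The group $\DD(m,q)$ is primitive and $2$-closed of rank $m+3$, and it is not a digraph group.
\end{lem}

\begin{proof}
Write $G=\DD(m,q)=V\rtimes G_0$, and let $\omega$ be a primitive element of $\GF(q)$. For $0\le j<m$ let $R_j$ be the set of matrices of rank $j$, and for $i\in\mz_3$ let
\[B_i=\{X\in V\mid \det X\in\omega^i\langle\omega^3\rangle\}.\]
These $m+3$ sets partition $V$, and they are $G_0$-invariant because $p^2\equiv1\pmod3$. A matrix in $R_j$ has the form $A\,\diag(I_j,0)B$ with $A$ and $B$ invertible. Rescaling the last column of $A$ does not change this product, so we may take $\det(AB)=1$. If $X,Y\in B_i$, then $Y=(YX^{-1})X$ and $\det(YX^{-1})$ is a cube. Hence the $R_j$ and $B_i$ are the orbits of $G_0$, and $G$ has rank $m+3$.

For primitivity, let $U\ne0$ be a $G_0$-invariant additive subgroup of $V$. Suppose that $m\ge2$. Take $X\in U$ whose $j$th row is nonzero, and let $e_{ij}$ be a matrix unit with $i\ne j$. Then $(I+e_{ij})X-X$ lies in $U\cap R_1$. So $U$ contains $R_1$, and hence $U=V$. If $m=1$, then $U$ is a vector space over the subfield generated by the cubes. This subfield has at least $(q+2)/3$ elements, and $(q+2)/3>\sqrt q$ as $q>4$. Again $U=V$.

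The additive maps $\delta:X\mapsto\diag(\omega,1,\dots,1)X$ and $\phi$ fix every $R_j$, while $B_i^\delta=B_{i+1}$ and $B_i^\phi=B_{-i}$. Therefore $(G,\langle G,\delta,\phi\rangle)$ is triadic. By Lemma~\ref{lem:triad} it remains to show that $G^{(2)}=G$.

Let $g\in G^{(2)}$ fix $0$. By Proposition~\ref{prop:known}(1) if $m\ge2$, and by Proposition~\ref{prop:known}(2) if $m=1$, the map $g$ has one of the forms \eqref{eq:maps} with $C=0$ and $\sigma=\phi^s$ for some $s$. Thus $\det(X^g)=\det(AB)(\det X)^{p^s}$. Since $g$ fixes $B_0$, the element $\det(AB)$ is a cube. Since $g$ also fixes $B_1$, we have $p^s\equiv1\pmod3$, so $s$ is even. Hence $g\in G$.
\end{proof}

\subsection{Unitary groups}

Let $2<q\equiv2\pmod3$, and equip $W=\GF(q^2)^3$ with the form $h(x,y)=\sum x_iy_i^q$. Let $\Omega$ be the set of its $q^2(q^2-q+1)$ non-isotropic $1$-spaces. Put $T=\PSU_3(q)$ and $P=\PGU_3(q)$. The stabiliser in $T$ of a point of $\Omega$ is maximal \cite[Table~8.5]{BHR}, so $T$ is primitive on $\Omega$.

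Let $\zeta\in\GF(q^2)$ have order $q+1$. Then $|P:T|=3$, and the image of $g\in\GU_3(q)$ lies in $T$ exactly when $\det g\in\langle\zeta^3\rangle$. Let $\delta$ and $\tau$ be the permutations of $\Omega$ induced by $\diag(\zeta,1,1)$ and by $(x_i)\mapsto(x_i^q)$, respectively.

\begin{lem}\label{lem:unitary}
The pair $(T,P\langle\tau\rangle)$ is a closed triadic pair. The group $T$ has rank $q+3$ and has no regular subgroup.
\end{lem}

\begin{proof}
Represent points of $\Omega$ by vectors $u$ with $h(u,u)=1$. For $\nu\in\GF(q)$, let $R_\nu$ be the set of pairs of distinct points $(\langle u\rangle,\langle v\rangle)$ with $h(u,v)^{q+1}=\nu$. Fix $a$ with $a^{q+1}=\nu$. Taking $v=au+w$, where $0\ne w\in u^\perp$ and $h(w,w)=1-\nu$, shows that $R_\nu$ is nonempty. Every pair in $R_\nu$ has representatives with $h(u,v)=a$, so $P$ is transitive on $R_\nu$ by Witt's lemma. Also, $\tau$ fixes each $R_\nu$.

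If $\nu\ne1$, then $\langle u,v\rangle$ is nondegenerate, and so it is fixed pointwise by an isometry of determinant $\zeta$. Hence $T$ is transitive on $R_\nu$.

If $\nu=1$, take $h(u,v)=1$ and put $z=u-v$. Then $\langle u,v\rangle=z^\perp$ has radical $\langle z\rangle$. An isometry $g$ fixing $\langle u\rangle$ and $\langle v\rangle$ also fixes $\langle z\rangle$, so it acts on $z^\perp$ as a scalar $\lambda\in\langle\zeta\rangle$. It acts on $W/z^\perp$ as $\lambda^{-q}=\lambda$, whence $\det g=\lambda^3$. Thus the stabiliser in $P$ of a pair in $R_1$ lies in $T$. So $R_1$ is a union of three orbitals of $T$, permuted cyclically by $\delta$.

It follows that $T$ has rank $1+(q-1)+3=q+3$. By Lemma~\ref{lem:recognise}, the pair $(T,M)$ is triadic with $|M:T|=6$, where $M=P\langle\tau\rangle$.

We next recall the standard argument showing that the graph $(\Omega,R_1)$ has automorphism group $\PGammaU_3(q)$. Identify $\langle u\rangle$ with the block of the Hermitian unital formed by the $q+1$ isotropic points of $u^\perp$. Two blocks are then adjacent exactly when they meet. Consider a clique of at least four blocks with no common point. By Proposition~\ref{prop:known}(3), some point $x$ lies on three of them. Suppose that two blocks $b,b'$ of the clique miss $x$. Together with two blocks of the clique through $x$ that miss $b\cap b'$, they form a forbidden configuration. So exactly one block misses $x$, and the clique has size at most $q+2<q^2$. The cliques of size $q^2$ are therefore the sets of all blocks through a point. Hence every automorphism of the graph is induced by an automorphism of the unital, and Proposition~\ref{prop:known}(3) applies.

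Consequently $M^{(2)}\le P\langle\phi\rangle$. As $\phi^s$ maps $R_\nu$ to $R_{\nu^{p^s}}$, it lies in $M^{(2)}$ only if it lies in $\langle\tau\rangle$. So $M$ is $2$-closed.

Finally, let $p$ be the characteristic. A regular subgroup of $T$ would contain a subgroup $S$ of order $q^2$, lying in a Sylow $p$-subgroup $U$ of $T$. Here $U$ is nonabelian of order $q^3$, its centre $Z$ has order $q$, and $U/Z$ is abelian. The elements of $Z$ are transvections, which fix points of $\Omega$, so $S\cap Z=1$. But then $U=S\times Z$ with $S\cong U/Z$, and $U$ is abelian, a contradiction.
\end{proof}

\subsection{Diagonal actions}

Let $q=p^d$ with $4<q\equiv1\pmod3$, and put $T=\PSL_3(q)$ and $P=\PGL_3(q)$. Let $H_1=T\times T$ act on $T$ by left and right multiplication. This group is primitive, and its suborbits at the identity are the conjugacy classes of $T$. Define three permutations of $T$: let $\iota$ be inversion, let $\tau$ be transposition, and let $\delta$ be conjugation by $\diag(\omega,1,1)$, where $\omega$ is a primitive element of $\GF(q)$. Each of them normalises $H_1$. Put
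\[H_2=H_1\langle\iota\rangle\cong T\wr S_2,\qquad M_1=H_1\langle\delta,\tau\rangle,\qquad M_2=H_2\langle\delta,\tau\rangle.\]

\begin{lem}\label{lem:diagonal}
Both $(H_1,M_1)$ and $(H_2,M_2)$ are closed triadic pairs.
\end{lem}

\begin{proof}
Let $x\in\SL_3(q)$ have image $\bar x\in T$. The $P$-class of $\bar x$ is a single $T$-class if $C_P(\bar x)\not\le T$. Otherwise it is a union of three $T$-classes, permuted cyclically by $\delta$.

If the natural module is decomposable under $x$, then it has a $1$-dimensional summand. If it is irreducible, then $x$ lies in a Singer cycle. In both cases $x$ commutes with a matrix of determinant $\omega$, and the class does not split. In the remaining case $x$ is similar to a scalar multiple of the unipotent Jordan block $J$. A matrix conjugating $J$ to a scalar multiple of $J$ must centralise $J$. It is then a polynomial in $J$, so its determinant is a cube. Hence exactly one $P$-class splits.

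Every matrix is similar to its transpose, so $\tau$ fixes every $P$-class. As $\delta^3\in H_1$ and $\delta^\tau=\delta^{-1}$, Lemma~\ref{lem:recognise} applies to $H_1$. The map $\iota$ commutes with $\delta$ and $\tau$. It therefore preserves the set of three $T$-classes moved by $\delta$, and it fixes each of them because $S_3$ has trivial centre. So Lemma~\ref{lem:recognise} applies to $H_2$ as well.

It remains to prove that $M_1$ and $M_2$ are $2$-closed. Their suborbits are the sets $Y$ and $Y\cup Y^{-1}$ respectively, where $Y$ runs over the $P$-classes in $T$. In particular, neither group is $2$-transitive. By Proposition~\ref{prop:known}(4), both $2$-closures lie in the normaliser $\langle H_1,\Aut(T),\iota\rangle$ of $H_1$. Since $\tau\iota$ is the graph automorphism of $T$, this normaliser equals $M_1\langle\phi,\iota\rangle=M_2\langle\phi\rangle$. It therefore suffices to find a $P$-class $Y$ with trivial stabiliser in $\langle\phi\rangle\times\langle\iota\rangle$.

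Let $\theta\in\GF(q^3)$ have order $q^2+q+1$, and let $Y$ be the class given by a matrix with eigenvalues $\theta,\theta^q,\theta^{q^2}$. Suppose that $\phi^s\iota^e$ fixes $Y$, where $0\le s<d$ and $e\in\{0,1\}$. Comparing the cubes of the eigenvalues, we find that $(-1)^ep^s$ is congruent to one of $1$, $q$ and $-q-1$ modulo $(q^2+q+1)/3$. The two sides differ by at most $3q/2+1$, which is less than the modulus as $q>4$. So they are equal, and this forces $s=e=0$.
\end{proof}

\subsection{Product actions}

Let $(H,M)$ be a closed triadic pair on a set $\Delta$, with distinguished orbitals $E_i$ indexed by $\mz_3$, and let $k\ge2$. We identify $\Delta^k\times\Delta^k$ with $(\Delta\times\Delta)^k$ and put
\[\widehat E_i=\bigcup_{i_1+\dots+i_k=i}E_{i_1}\times\dots\times E_{i_k}\qquad(i\in\mz_3).\]
Let $H^{[k]}$ be the subgroup of $M\wr S_k$, in product action, that fixes each of $\widehat E_0,\widehat E_1,\widehat E_2$. Choose $\delta,\tau\in M$ with $E_i^\delta=E_{i+1}$ and $E_i^\tau=E_{-i}$ for all $i$.

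\begin{lem}\label{lem:product}
The group $H^{[k]}$ is $2$-closed and is not a digraph group. Moreover,
\[H\wr S_k\le H^{[k]}\le H\langle\delta\rangle\wr S_k.\]
\end{lem}

\begin{proof}
Write $G=H^{[k]}$ and $W=M\wr S_k$. Clearly $H\wr S_k\le G$. Suppose that $(g_1,\dots,g_k)\in G\cap M^k$, where $g_j$ acts on the indices of the $E_i$ as $i\mapsto\varepsilon_ji+c_j$. Then $\sum(\varepsilon_ji_j+c_j)=\sum i_j$ for all $i_1,\dots,i_k\in\mz_3$. So every $\varepsilon_j$ is $1$, which gives the second inclusion.

Since $W$ preserves the Hamming graph, $W^{(2)}\le\Sym(\Delta)\wr S_k$. Let $O$ be a nontrivial orbital of $M$. The pairs of tuples that differ in exactly one position, and whose entries in that position form a pair in $O$, make up a $W$-invariant set. Hence an element $(g_1,\dots,g_k)$ of $W^{(2)}\cap\Sym(\Delta)^k$ has every $g_j$ in $M^{(2)}=M$. As $S_k\le W$, it follows that $W$ is $2$-closed. Thus $G^{(2)}$ lies in $W$ and fixes each $\widehat E_i$, so $G^{(2)}=G$.

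The orbitals of $H^k$ are the products $O_1\times\dots\times O_k$ of orbitals of $H$, which we call \emph{boxes}. Say that position $j$ of a box is \emph{special} if $O_j\in\{E_0,E_1,E_2\}$. Call two boxes \emph{similar} if they have the same special positions and agree in all other positions. Every element of $M^k$ maps each box to a similar one.

Let $\delta_j\in M^k$ act as $\delta$ in position $j$ and trivially elsewhere. Then $\delta_a\delta_b^{-1}\in G$ for all $a,b$. These elements act transitively on the boxes in $\widehat E_i$, so each $\widehat E_i$ is an orbital of $G$. Any box outside the $\widehat E_i$ has a position $b$ that is not special. For a special position $a$, the element $\delta_a\delta_b^{-1}$ raises the index in position $a$ by one and changes no other factor. Hence such a box lies in the same orbital of $G$ as every box similar to it. It follows that $M^k$ fixes all orbitals of $G$ other than the $\widehat E_i$.

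Finally, $\delta_1$ and $(\tau,\dots,\tau)$ induce $S_3$ on $\{\widehat E_0,\widehat E_1,\widehat E_2\}$. So $G$ belongs to a triadic pair, and Lemma~\ref{lem:triad} completes the proof.
\end{proof}

\subsection{Small degrees}

We quote the following from \cite{GMZ}. Part (1) comes from Theorem~1.1 and Lemmas~3.2 and~3.3 of that paper. Part (2) is the \textsc{Magma} computation recorded in its Section~3.3, in particular in the proof of Lemma~3.7; this computation includes the subgroups of $\AGammaL_1(q)$.

\begin{prop}\label{prop:GMZ}
Let $\mathcal E$ be the class of primitive $2$-closed groups of rank $4$ that are not digraph groups, taken up to permutational isomorphism.
\begin{enumerate}[{\rm(1)}]
\item The groups $\GG(m)$ and $\HH(m)$ with $m\ge2$ lie in $\mathcal E$. Every other member of $\mathcal E$ of degree $n\ge4096$ has prime power degree and is a subgroup of $\AGammaL_1(n)$.
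\item Exactly $27$ members of $\mathcal E$ have degree less than $4096$. They include the groups in Table~{\rm\ref{tab}}. The groups of degrees $25$ and $121$ in that table have non-cyclic point stabilisers.
\end{enumerate}
\end{prop}

\begin{lem}\label{lem:small}
Every member of $\mathcal E$ of degree less than $4096$ is listed in Theorem~{\rm\ref{thm:four}}.
\end{lem}

\begin{proof}
In these degrees the theorem lists the ten groups of Table~\ref{tab}, the groups $\GG(2)$, $\GG(3)$ and $\HH(2)$, and the fourteen groups $\DD(1,q)$ with
\[q\in\{2^4,2^6,2^8,2^{10},5^2,5^4,11^2,17^2,23^2,29^2,41^2,47^2,53^2,59^2\}.\]
All $27$ lie in $\mathcal E$, by Proposition~\ref{prop:GMZ} and Lemma~\ref{lem:det}. So it is enough to show that they are distinct. The nontrivial subdegrees of $\GG(2)$ are $16,16,48$, those of $\HH(2)$ are $30,45,180$, and those of $\DD(1,q)$ all equal $(q-1)/3$. Hence degrees and subdegrees separate the groups, except in degrees $25$ and $121$. There $\DD(1,q)$ is distinguished by its cyclic point stabiliser.
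\end{proof}

\section{A reduction}

We now turn to Problem~A. This section and the next are written under the following hypothesis.

\medskip
\noindent{\bf Assumption I.}
\begin{itemize}
\item $F=\GF(q)$, where $q=p^d\ge4096$ and $p$ is prime.
\item $G\le\AGammaL_1(q)$ is primitive and $2$-closed of rank $4$ on $F$, and is not a digraph group.
\item $B_1,B_2,B_3$ are the orbits of $G_0$ on $F^*$, and $\rho_i=|B_i|/(q-1)$, with $\rho_1\le\rho_2\le\rho_3$.
\item $L_i$ is the automorphism group of the orbital digraph corresponding to $B_i$.
\item $C=G_0\cap F^*$ and $t=|F^*:C|$.
\end{itemize}

Being soluble and primitive, $G$ is affine, and by Lemma~\ref{lem:socle} its socle is the translation group $V$ of $F$. Each $L_i$ properly contains the $2$-closed group $G$, so it has fewer orbitals. Thus, as in \cite[Lemma~4.2]{GMZ}, the group $L_i$ has rank $3$, with suborbits $\{0\}$, $B_i$ and $F^*\setminus B_i$. In particular Proposition~\ref{prop:rank3} applies to $L_i$, with $\rho\in\{\rho_i,1-\rho_i\}$.

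Like \cite{GMZ}, we shall compare the subdegrees of the three groups $L_i$. The comparison is manageable here because the fractions $\rho_i$ have small denominators.

\begin{lem}\label{lem:bounds}
Under Assumption I, the following hold.
\begin{enumerate}[{\rm(1)}]
\item $t\le3d$ and $2t<\sqrt q+1$.
\item If $\rho_i=a/b$ in lowest terms, then $a$ divides $d$ and $b$ divides $t$.
\item If $\rho_i$ or $1-\rho_i$ equals $1/b$ for an integer $b$, then $b\le2d+1$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $B_i$ is a union of cosets of $C$, say $t_i$ of them. These are permuted transitively by $G_0/C$, whose order divides $d$. Thus
\begin{equation}\label{eq:ti}
\rho_i=t_i/t,\qquad t_i\mid d,\qquad t=t_1+t_2+t_3.
\end{equation}
This gives (2) and $t\le3d$. In the notation of (2) we also have $a\le d$ and $b-a\le t-t_i\le2d$, which gives (3).

The inequality $6d<\sqrt q$ holds for $d\le10$, since $\sqrt q\ge64$. It also holds for $d\ge13$, and for $d\in\{11,12\}$ with $p$ odd. This leaves $q=2^{12}$. Here $t$ is odd, so some $t_i$ is at most $3$, and $2t\le54<\sqrt q$.
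\end{proof}

\begin{lem}\label{lem:unit}
Under Assumption I, for each $i$ there is a divisor $b_i$ of $t$ such that $\rho_i$ or $1-\rho_i$ equals $1/b_i$, and one of the following holds:
\begin{enumerate}[{\rm(i)}]
\item $L_i$ satisfies Proposition~{\rm\ref{prop:rank3}(a)} and $b_i$ is prime;
\item $p=2$ and $b_i\ge9$;
\item $q=3^8$ and $b_i=10$.
\end{enumerate}
\end{lem}

\begin{proof}
We go through the cases of Proposition~\ref{prop:rank3} for $L_i$. Let $b$ be the denominator of $\rho$ in lowest terms. This is also the denominator of $\rho_i$, so $b$ divides $t$.

In case (a), either $\rho=1/2$ or Lemma~\ref{lem:two} applies, and we obtain (i). In case (c), neither $\rho$ nor $1-\rho$ has numerator dividing $d$, contrary to Lemma~\ref{lem:bounds}(2). In case (d) we have $t\le6$, so the image of $C$ in $\PGL_2(p)$ is cyclic of order at least $(p+1)/6\ge12$. This is impossible in a subgroup of $S_5$.

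Now consider case (b), where $b=(p^k+\varepsilon)/\gcd(p^j+\varepsilon,p^k+\varepsilon)$. If $\varepsilon=1$, then this gcd exceeds $2$, because $2b\le2t<p^k+1$. In particular $j\ge1$. Put
\[e=\gcd(j,k),\qquad r=p^e,\qquad c=k/e\ge2.\]
Recall that $\gcd(p^j-1,p^k-1)=r-1$. Also, $\gcd(p^j+1,p^k+1)$ is $r+1$ if $j/e$ and $c$ are both odd, and is at most $2$ otherwise. Hence either
\[\varepsilon=-1\ \text{ and }\ b=\frac{r^c-1}{r-1},\qquad\text{or}\qquad \varepsilon=1,\ \ j/e\text{ and }c\text{ are odd, and }\ b=\frac{r^c+1}{r+1}.\]
In both cases $b\ge(r^c+1)/(r+1)$. Furthermore, $r^c\ge64$, $2e\le r$ and
\begin{equation}\label{eq:b}
b\le3d=6ce.
\end{equation}

\medskip\noindent{\bf Case 1}\ $c\ge4$.\medskip

If $r=2$, then either $c=6$ and $b=63$, or $c\ge7$ and $b\ge(2^c+1)/3>6c$. If $r=3$, then either $c=4$ and $b=40$, or $c\ge5$ and $b\ge(3^c+1)/4>6c$. If $r\ge4$, then
\[b>r^{c-2}(r-1)\ge3r\cdot4^{c-3}\ge3rc\ge6ce.\]
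Each possibility contradicts \eqref{eq:b}.

\medskip\noindent{\bf Case 2}\ $c=3$.\medskip

Here $r\ge4$ and $r^2-r+1\le18e\le9r$, so $r\le9$. The first inequality fails for $r=5,7,8,9$. Thus $r=4$, $q=2^{12}$ and $\rho\in\{\frac1{13},\frac1{21},\frac5{21}\}$. The last value is excluded by Lemma~\ref{lem:bounds}(2), as neither $5$ nor $16$ divides $12$. So (ii) holds.

\medskip\noindent{\bf Case 3}\ $c=2$.\medskip

Here $\varepsilon=-1$ and $j=e$, so $\rho=1/(r+1)$ with $r\ge8$. If $p=2$, then (ii) holds. If $p$ is odd, then Lemma~\ref{lem:bounds}(3) gives $8\le p^e\le2d=8e$. This forces $r=9$, and (iii) holds.
\end{proof}

\section{The orbital graphs}

We first find the valencies of the orbital digraphs, and then the digraphs themselves.

\begin{lem}\label{lem:thirds}
Under Assumption I, $\rho_1=\rho_2=\rho_3=1/3$, and each $L_i$ satisfies Proposition~{\rm\ref{prop:rank3}(a)}.
\end{lem}

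\begin{proof}
Let the $b_i$ be as in Lemma~\ref{lem:unit}. As $\rho_1\le\rho_2<1/2$, we have $\rho_1=1/b_1$ and $\rho_2=1/b_2$, with $b_1,b_2\ge3$.

Suppose that $\rho_3=1-1/b_3$. Then $b_3(b_1+b_2)=b_1b_2$, so $b_1$ and $b_2$ are not both odd. Since each $b_i$ divides $q-1$, an even value greater than $2$ occurs only in Lemma~\ref{lem:unit}(iii). Thus $q=3^8$ and $q-1=2^5\cdot5\cdot41$. Lemma~\ref{lem:bounds}(3) gives $b_i\le17$, so each $b_i$ lies in $\{2,5,10\}$. The only solution is $(b_1,b_2,b_3)=(10,10,5)$. By \eqref{eq:ti}, $t_3=8t_1$ divides $8$, whence $(t_1,t_2,t_3)=(1,1,8)$. So $G_0$ induces on $F^*/C\cong\mz_{10}$ a group of affine maps with a fixed point and an orbit of length $8$. But a point stabiliser in the affine group of $\mz_{10}$ has order $4$, a contradiction.

Hence $1/b_1+1/b_2+1/b_3=1$, and $(b_1,b_2,b_3)$ is $(3,3,3)$, $(4,4,2)$ or $(6,3,2)$. Lemma~\ref{lem:unit} does not allow the values $4$ and $6$, and it allows the value $3$ only in case (i).
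\end{proof}

\begin{prop}\label{prop:onedim}
Under Assumption I, $p\equiv2\pmod3$, $d$ is even, and $G=\DD(1,q)$.
\end{prop}

\begin{proof}
Fix $i$. By Lemma~\ref{lem:thirds}, the stabiliser $(L_i)_0$ lies in $\GL(V)$ and normalises a field $F'\subseteq\mathrm{End}(V)$ of order $q$. We claim that $F'$ is the field $F$ of scalar multiplications. Note that $|C|=(q-1)/t>2(\sqrt q-1)$, by Lemma~\ref{lem:bounds}(1).

Let $s$ be the order of the group of automorphisms that $C$ induces on $F'$ by conjugation. As $F'$ is its own centraliser in $\mathrm{End}(V)$, the kernel of this action is $C\cap F'$. Since $C$ is abelian, the kernel lies in the fixed field, which has order $q^{1/s}$. Therefore
\[2(q^{1/2}-1)<|C|\le s(q^{1/s}-1).\]
The right-hand side is a decreasing function of $s$, so $s=1$. Thus $C$ lies in the field $F\cap F'$, which then has more than $\sqrt q$ elements. Hence $F'=F$, as claimed.

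So $(L_i)_0$ is a subgroup of $\GammaL_1(q)$, with orbits $B_i$ and $F^*\setminus B_i$ on $F^*$. By Lemmas~\ref{lem:two} and~\ref{lem:thirds}, $B_i$ is a coset of the subgroup of index $3$ in $F^*$, and $p\equiv2\pmod3$. As $3$ divides $q-1$, the integer $d$ is even. This holds for each $i$, so $G$ has the same orbitals as $\DD(1,q)$. Both groups are $2$-closed, and so they are equal.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
The listed groups lie in $\mathcal E$, by Proposition~\ref{prop:GMZ} and Lemma~\ref{lem:det}. Conversely, let $G$ be a primitive $2$-closed group of degree $n$ and rank at most $4$ that is not a digraph group. A $2$-closed group of rank $2$ or $3$ is the automorphism group of each of its nontrivial orbital digraphs, so $G\in\mathcal E$. If $n<4096$, then Lemma~\ref{lem:small} applies. If $n\ge4096$, then by Proposition~\ref{prop:GMZ}(1) either $G$ is $\GG(m)$ or $\HH(m)$ for some $m$, or Assumption~I holds. In the latter case $G=\DD(1,n)$ by Proposition~\ref{prop:onedim}.
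\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ranks}]
The first assertion is Lemma~\ref{lem:det}. For the second, take the groups $\DD(r-3,4^s)$ with $s\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
Parts (1) and (2) follow from Lemmas~\ref{lem:triad}, \ref{lem:unitary} and~\ref{lem:diagonal}. The groups $\PSU_3(q)$, $T\times T$ and $T\wr S_2$ have types AS, HS and SD respectively. Their ranks are unbounded, in the last two cases because the number of conjugacy classes of $T$ tends to infinity with $q$. Theorem~\ref{thm:ranks} deals with type HA.

For the other three types, let $H$ be one of the groups in (1) or (2), let $(H,M)$ be its closed triadic pair, and put $S=\soc(H)$. By Lemma~\ref{lem:product}, for each $k\ge2$ the group $G=H^{[k]}$ is $2$-closed and is not a digraph group. It is primitive, since it contains $H\wr S_k$ and $H$ is primitive and non-regular. Its rank is at least $k+1$, since it preserves Hamming distance.

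In each case $S$ is itself primitive and non-regular, so $C_M(S)=1$. Thus $S^k$ is a normal subgroup of $G$ with trivial centraliser, and it is a product of nonabelian simple groups. Hence $\soc(G)=S^k$.

If $H=\PSU_3(q)$, then $G$ is transitive on the $k$ simple factors. A point stabiliser in $S^k$ is $(S_\alpha)^k$ with $1<S_\alpha<S$, so $G$ has type PA. If $H=T\wr S_2$, then $G$ is transitive on the $2k$ simple factors. A point stabiliser in $S^k$ is a product of $k$ diagonal subgroups, so $G$ has type CD. Finally, if $H=T\times T$, then $H\langle\delta\rangle$ normalises both factors of $H$, as $|H\langle\delta\rangle:H|=3$. By the inclusions in Lemma~\ref{lem:product}, $G$ has two minimal normal subgroups, each isomorphic to $T^k$, and so it has type HC.
\end{proof}

\end{document}
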